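\documentclass[10pt,oneside,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate,geometry,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\bbR}{\mathbb R}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\bbG}{\mathbb G}
\newcommand{\oC}{\overline{\mathbb C}}
\newcommand{\E}{\mathsf E}
\newcommand{\F}{\mathsf F}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\PW}{\mathcal{PW}}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\flux}{flux}
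\DeclareMathOperator{\wind}{wind}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[Asymptotics of Zolotarev rational functions]{Asymptotics of Zolotarev numbers and Zolotarev rational functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Zolotarev number $Z_n$ measures how small a rational function of degree $n$ can be on one compact set compared with its size on another. Its root asymptotics were found by Gonchar in 1969. We prove Szeg\H o--Widom asymptotics for $Z_n$, and describe the limits of the extremal functions, in two settings. The first is that of separated subsets of the real line, possibly with infinitely many gaps, which satisfy the Parreau--Widom and DCT conditions. The second is that of arbitrary finite systems of smooth Jordan regions and arcs.
\end{abstract}

\maketitle

\section{Introduction}

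Zolotarev functions are the rational functions of a given degree which are as small as possible on a set $\E$ relative to their size on a set $\F$. For two real intervals, Zolotarev \cite{Zol} expressed them through elliptic functions. For more general sets they appear in the ADI iteration, in singular value bounds for structured matrices, and in the design of multiband filters \cite{BT,Bog,TW}.

We fix disjoint nonempty compact sets $\E,\F\subset\oC$ such that $\Omega=\oC\setminus(\E\cup\F)$ is connected and regular for the Dirichlet problem, and we write $\|\cdot\|_\E$ for the supremum norm on $\E$.

\begin{problem}[Zolotarev extremal problem]\label{prob:Z}
Find
\[
Z_n=\inf\{\|R\|_\E\,\|1/R\|_\F:\ R\not\equiv0\text{ is rational and }\deg R\le n\}.
\]
\end{problem}

The infimum is attained, and $R_n$ will denote any extremal function with $\|R_n\|_\E=1$. This is Zolotarev's third problem. His fourth problem asks for the best rational approximation of the function equal to $-1$ on $\E$ and $1$ on $\F$. Its error is $2\sqrt{Z_n}/(1+Z_n)$ \cite{IT}, so our results apply to it as well.

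The problem is M\"obius invariant, and we assume that $\infty\in\Omega$. There are a unique $L>0$ and a unique continuous function $u$ on $\oC$ such that
\[
u=0\text{ on }\E,\qquad u=L\text{ on }\F,\qquad \tfrac1{2\pi}\Delta u=\mu_\E-\mu_\F,
\]
where $\mu_\E$ and $\mu_\F$ are probability measures on $\E$ and $\F$. The number $1/L$ is the capacity of the condenser with plates $\E,\F$. Gonchar \cite{Gon} proved that
\[
Z_n\ge e^{-nL},\qquad \lim_{n\to\infty}Z_n^{1/n}=e^{-L},
\]
and the corresponding distribution of zeros and poles was studied by Levin and Saff \cite{LS}. Our aim is to determine the asymptotic behavior of $Z_ne^{nL}$.

This quantity equals $1$ for two disks and tends to $4$ for two real intervals; see \cite{BT}. Ganelius \cite{Gan} showed that it is bounded for two connected plates of bounded rotation, and Rubin, Townsend and Wilber \cite{RTW} obtained explicit constants. Apart from configurations which reduce to the explicit examples, we know of no asymptotic formula when a plate is disconnected or is a curved arc.

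Much more is known for polynomials. Widom \cite{Wid} found the asymptotics of the norms of Chebyshev polynomials for finite systems of Jordan regions and for finite unions of intervals. The polynomials of real sets were treated in \cite{CSZ,CSYZ}, and the case of a single curved arc only recently in \cite{BERW}. Eichinger, Luki\'c and Young \cite{ELY} extended the real theory to rational functions with prescribed poles. All of these problems are convex. In Problem~\ref{prob:Z} the poles are free, convexity is lost, and a single misplaced pole changes $Z_n$ by a constant factor.

We need some notation for multivalued functions. Let $G$ be the Green function of $\Omega$, extended by zero when one of its arguments is outside $\Omega$. A multivalued meromorphic function $f\not\equiv0$ on $\Omega$ with single-valued modulus has the \emph{character}
\[
\pi_1(\Omega)\to\bbR/\bbZ,\qquad \gamma\mapsto\frac1{2\pi}\int_\gamma d\arg f .
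\]
The characters form a compact metrizable group under pointwise convergence, which we write additively. Let $\Phi=e^{u+i\tilde u}$, where the tilde denotes the harmonic conjugate, and let $\chi$ be the character of $1/\Phi$. Then $R_n\Phi^{-n}$ has character $n\chi$. We denote by $\bbG$ the closure of $\{n\chi:n\in\bbZ\}$. By compactness, every element of $\bbG$ is a limit point of $n\chi$ as $n\to+\infty$.

We begin with the real line. We call $\E,\F\subset\bbR$ \emph{separated} if their convex hulls $I_\E$ and $I_\F$ are disjoint. The components $(\ba_j,\bb_j)$ of $I_\E\setminus\E$ and of $I_\F\setminus\F$ are called gaps. We set $\e_j=1$ for gaps of $\E$ and $\e_j=-1$ for gaps of $\F$, and define
\[
\tau(x)=\begin{cases}u(x),&x\in I_\E,\\ L-u(x),&x\in I_\F,\end{cases}
\qquad
\PW=\sum_j\max_{[\ba_j,\bb_j]}\tau .
\]
Let $\Lambda(k)=\pi\mathbf K(\sqrt{1-k^2})/(2\mathbf K(k))$ for $0<k<1$, where $\mathbf K$ is the complete elliptic integral. This function is decreasing, and \cite[Section II.2]{LV}
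\begin{equation}\label{eq:Lambda}
\Lambda(k)<\log\frac4k,\qquad \lim_{k\to0}\Big(\Lambda(k)-\log\frac4k\Big)=0.
\end{equation}

\begin{theorem}[Totik--Widom bound]\label{thm:TW}
If $\E,\F\subset\bbR$ are separated, then for every $n\ge1$,
\[
nL-\PW\le\Lambda(Z_n)\le nL .
\]
In particular, $4+o(1)\le Z_ne^{nL}\le4e^{\PW}$.
\end{theorem}

When there are no gaps, this is Zolotarev's formula. The condition $\PW<\infty$ says exactly that $\Omega$ is a Parreau--Widom domain; assume that it holds. Let $\cD$ be the product of the circles obtained from the intervals $[\ba_j,\bb_j]$ by identifying $\ba_j$ with $\bb_j$. To a divisor $D=(t_j)\in\cD$ we associate
\begin{equation}\label{eq:fD}
c(D)=\sum_j\tau(t_j),\qquad
U_D=-\frac{c(D)}L\,u-\sum_j\e_jG(\cdot,t_j),\qquad
f_D=e^{U_D+i\tilde U_D}.
\end{equation}
Thus $f_D$ has at most one zero in each gap of $\E$ and at most one pole in each gap of $\F$. The Direct Cauchy Theorem (DCT) is recalled in Section~\ref{sec:real}. Both it and the Parreau--Widom condition hold for finite unions of intervals and, more generally, for sets which are homogeneous in the sense of Carleson \cite{SY}.

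\begin{theorem}[Szeg\H o--Widom asymptotics on the line]\label{thm:real}
Let $\E,\F\subset\bbR$ be separated, and let $\Omega$ be a Parreau--Widom domain with DCT. For every $n$ there is a unique $D_n\in\cD$ such that $\Phi^nf_{D_n}$ is single-valued, and
\[
Z_n=4e^{-nL+c(D_n)}(1+o(1)).
\]
If $R_n$ and $\Phi^nf_{D_n}$ are normalized to be positive at $\infty$, then uniformly on compact subsets of $\oC\setminus(I_\E\cup I_\F)$,
\[
\lim_{n\to\infty}\frac{2R_n}{\Phi^nf_{D_n}}=1 .
\]
\end{theorem}

The proof takes its main idea from \cite{ELY}, which in turn builds on \cite{SY93,CSZ,CSYZ}. By alternation, the extremal function is given exactly by the potential theory of a larger set, the $n$-extension. This set places at most one band of unit mass in each gap. A formula of Koosis type measures the effect of these bands, and in the limit they shrink to a divisor. We extend both plates at once. Doing so changes the capacity of the condenser, which produces the term $-c(D)u/L$ in \eqref{eq:fD}. Because of this term, the map from divisors to characters is not the usual Abel map, and its injectivity needs a new argument.

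We turn to the plane. We call $(\E,\F)$ a \emph{smooth condenser} if $\E\cup\F$ has finitely many components $K_1,\dots,K_N$, each of which is either a closed Jordan region with $C^{1+}$ boundary or a $C^{1+}$ Jordan arc. Here $C^{1+}$ means that the unit tangent is H\"older continuous. The components may be distributed between $\E$ and $\F$ in any way; in particular, real intervals may interlace.

Let $f$ be as above, with $f$ bounded near $\E$ and $1/f$ bounded near $\F$. For $K_j\subset\E$, let $[f]_{K_j}$ be the essential supremum of $|f|$ on $\partial K_j$ if $K_j$ is a region, and of $|f_+|+|f_-|$ if $K_j$ is an arc, where $f_\pm$ are the boundary values from the two sides. Let $[f]_\E$ be the largest of these numbers, and define $[1/f]_\F$ in the same way. Call an open set $U$ with smooth boundary \emph{separating} if $\E\subset U$ and $\overline U\cap\F=\emptyset$. If $\partial U$ avoids the zeros and poles of $f$, we set
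\[
\ind f=\frac1{2\pi}\int_{\partial U}d\arg f+\#\{\text{poles of $f$ in }\Omega\cap U\}+\#\{\text{zeros of $f$ in }\Omega\setminus U\}.
\]
By the argument principle, this does not depend on $U$, and $\ind(R_n\Phi^{-n})=\deg R_n-n$. Let $\cM(\alpha)$ be the class of all such $f$ with character $\alpha$ and $\ind f\le0$.

\begin{problem}[Limiting extremal problem]\label{prob:W}
For $\alpha\in\bbG$, find
\[
W(\alpha)=\inf\{[f]_\E\,[1/f]_\F:\ f\in\cM(\alpha)\}.
\]
\end{problem}

\begin{theorem}[Szeg\H o--Widom asymptotics in the plane]\label{thm:plane}
For a smooth condenser, $W$ is positive and continuous on $\bbG$, the infimum in Problem~\ref{prob:W} is attained, and
\[
Z_n=W(n\chi)\,e^{-nL}(1+o(1)).
\]
Every sequence $n\to\infty$ along which $n\chi\to\alpha$ has a subsequence along which $R_n\Phi^{-n}$ converges to a minimizer for $W(\alpha)$. The convergence is locally uniform in the spherical metric, on the universal cover of the complement of a finite set in $\Omega$.
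\end{theorem}

In particular, $Z_ne^{nL}$ is asymptotically almost periodic. To state some explicit consequences, let $\mu=\mu_\E+\mu_\F$, let $\sigma_\pm>0$ be the absolute values of the normal derivatives of $u$ on the two sides of an arc, and put
\[
p_\pm=\frac{\sigma_\pm}{\sigma_++\sigma_-},\qquad
\cH=-\int_{\text{arcs}}(p_+\log p_++p_-\log p_-)\,d\mu\in[0,\log4].
\]

\begin{corollary}\label{cor:limit}
Let $(\E,\F)$ be a smooth condenser.
\begin{enumerate}[(i)]
\item We have $\liminf Z_ne^{nL}\ge e^{\cH}$. If $\E$ and $\F$ are connected, then $\lim Z_ne^{nL}=e^{\cH}$.
\item Suppose that all $K_j$ are regions, or that all $K_j$ are real intervals. Then $\liminf Z_ne^{nL}$ equals $1$ or $4$, respectively. A subsequence tends to this value if and only if $n\mu(K_j)\to0$ modulo $1$ along it for every $j$. The full sequence converges if and only if $\E$ and $\F$ are both connected.
\end{enumerate}
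\end{corollary}

The constant $e^{\cH}$ is the condenser analog of the constant for Chebyshev polynomials of an arc which was conjectured in \cite{CSZrev} and obtained in \cite{BERW}. The upper bound in Theorem~\ref{thm:plane} combines Widom's Cauchy integrals with the two-step construction of rational Faber functions due to Ganelius \cite{Gan,RTW}. For two regions, that construction and Gonchar's inequality already lead to the limit $1$. The new points are the formulation of Problem~\ref{prob:W} and the matching lower bound. For the latter we keep the bookkeeping of \cite{ELY}, in which stray zeros and lost poles are each charged one Green function. We do not claim that the minimizer in Problem~\ref{prob:W} is unique.

Section~\ref{sec:fixed} concerns a fixed degree and contains the proof of Theorem~\ref{thm:TW}. Theorem~\ref{thm:real} is proved in Section~\ref{sec:real}, and Theorem~\ref{thm:plane} and its corollary in Section~\ref{sec:plane}.

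\section{Properties of the Zolotarev functions}\label{sec:fixed}

We first collect three facts from potential theory. Let $\omega(z,\cdot)$ be the harmonic measure of $\Omega$. Then
\begin{equation}\label{eq:u}
u(z)=L\,\omega(z,\F)=u(\infty)+\int\log|z-x|\,d(\mu_\E-\mu_\F)(x).
\end{equation}
For a separating set $U$ with outer normal $\mathbf n$, write $\flux h=\frac1{2\pi}\int_{\partial U}\partial_{\mathbf n}h\,ds$. The Riesz measure of $G(\cdot,a)$ is $\omega(a,\cdot)-\delta_a$, so for $a\in\Omega\setminus\partial U$,
\begin{equation}\label{eq:flux}
\flux u=1,\qquad \flux G(\cdot,a)=1-\frac{u(a)}L-\mathbf 1_U(a).
\end{equation}
Finally, if $Y$ is compact and $V$ is open with $Y\subset V\Subset\Omega$, the maximum principle in $\Omega\setminus\overline V$ gives a constant $C$ such that
\begin{equation}\label{eq:Gbound}
G(z,x)\le C\min\{u(x),L-u(x)\},\qquad z\in Y,\ x\notin V .
\end{equation}

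\begin{lemma}\label{lem:exist}
The infimum in Problem~\ref{prob:Z} is attained and is positive.
\end{lemma}

\begin{proof}
Take a minimizing sequence $P_k/Q_k$. The functional is invariant under scaling, so we can assume that $P_k\to P\not\equiv0$ and $Q_k\to Q\not\equiv0$. Then $|P(x)Q(y)|\le Z_n|Q(x)P(y)|$ for $x\in\E$ and $y\in\F$. By regularity, $\E$ and $\F$ have no isolated points. Hence $R=P/Q$ satisfies $\|R\|_\E\|1/R\|_\F\le Z_n$, and both factors are positive.
\end{proof}

The next lemma writes the excess over Gonchar's bound as a sum of nonnegative terms. A zero at $a$ contributes $u(a)$, and a pole at $b$ contributes $L-u(b)$.

\begin{lemma}\label{lem:defect}
Let $d=\deg R_n$, let $a_1,\dots,a_d$ be the zeros and $b_1,\dots,b_d$ the poles of $R_n$, and put $s_n=\log(Z_ne^{nL})$. Define a nonnegative function $q_n$ by $q_n=-\log|R_n|$ on $\E$ and $q_n=\log(Z_n|R_n|)$ on $\F$. Then
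\begin{equation}\label{eq:defect}
s_n=(n-d)L+\sum_ku(a_k)+\sum_k(L-u(b_k))+\int q_n\,d\mu,
\end{equation}
and for $z\in\Omega$,
\begin{multline}\label{eq:PJ}
\log|R_n(z)|-nu(z)=-\frac{s_n}Lu(z)-\Big(\int_\E q_n\,d\omega(z,\cdot)+\sum_kG(z,a_k)\Big)\\
+\Big(\int_\F q_n\,d\omega(z,\cdot)+\sum_kG(z,b_k)\Big).
\end{multline}
\end{lemma}

\begin{proof}
By \eqref{eq:u}, $\int\log|R_n|\,d(\mu_\E-\mu_\F)=\sum u(a_k)-\sum u(b_k)$, which is \eqref{eq:defect}. Formula \eqref{eq:PJ} is the Poisson--Jensen formula in $\Omega$, combined with $\omega(z,\F)=u(z)/L$.
\end{proof}

For the rest of this section, $n\ge1$ and $\E,\F\subset\bbR$ are separated. After a reflection, we can write $I_\E=[\ba,\bb]$ and $I_\F=[\ba',\bb']$ with $\bb<\ba'$. Alternation is classical for real rational functions. We include a proof, since complex coefficients are allowed here.

\begin{theorem}\label{thm:alt}
Up to a unimodular factor, $R_n$ is real. It has degree $n$, and $Z_n<1$. Moreover:
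\begin{enumerate}[(i)]
\item The set $\E_n=R_n^{-1}([-1,1])$ satisfies $\E\subset\E_n\subset I_\E$. It is the union of $n$ intervals with disjoint interiors, called bands, each of which is mapped bijectively onto $[-1,1]$.
\item Each gap of $\E$ meets at most one band.
\item The same statements hold for $\F$ and the preimage $\F_n$ of $[-1,1]$ under $1/(Z_nR_n)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Write $R_n=P/Q$ in lowest terms, and write $P$ as a product of $n$ polynomials of degree at most one. Let $\ell$ be one of them. Let $\ell_1$ be the real affine function with $\ell_1(\ba)=-|\ell(\ba)|$ and $\ell_1(\bb)=|\ell(\bb)|$. For real $x$,
\[
\ell_1(x)^2-|\ell(x)|^2=\kappa(x-\ba)(x-\bb),\qquad
\kappa=\frac{(|\ell(\ba)|+|\ell(\bb)|)^2-|\ell(\bb)-\ell(\ba)|^2}{(\bb-\ba)^2}\ge0 .
\]
If $\kappa>0$, replacing $\ell$ by $\ell_1$ does not increase $\|R_n\|_\E$ and strictly decreases $\|1/R_n\|_\F$. Hence $\kappa=0$, which means that $\ell$ vanishes at a point of $I_\E$. Thus $P$ has $n$ zeros $x_1\le\dots\le x_n$ in $I_\E$, and likewise $Q$ has $n$ zeros in $I_\F$. We may therefore take $R_n$ real. Since constants are not extremal, $Z_n<1$.

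Put $x_0=-\infty$ and $x_{n+1}=+\infty$. We claim that each set $\E\cap(x_k,x_{k+1})$, $0\le k\le n$, contains a point $y_k$ with $|R_n(y_k)|=1$. Suppose that this fails for some $k$. Choose $A<\ba$ and $B\in(\bb,\ba')$, and define the Markov correction
\[
M(x)=\frac{x-B}{x-x_1},\qquad M(x)=\frac{(x-A)(x-B)}{(x-x_k)(x-x_{k+1})},\qquad M(x)=\frac{x-A}{x-x_n}
\]
for $k=0$, $0<k<n$ and $k=n$, respectively. Then $MP$ is a polynomial of degree at most $n$. Also, $M>0$ on $\F$, and $M<0$ at every point of $\E$ where $|R_n|=1$. For small $\e>0$, the function $(1+\e M)R_n$ has a smaller norm on $\E$ and no smaller modulus on $\F$. This contradicts extremality.

It follows that the zeros are simple and that the signs of $R_n(y_k)$ alternate. Hence $R_n$ takes each value in $(-1,1)$ on each of the $n$ intervals $(y_{k-1},y_k)$. As $\deg R_n=n$, it does so exactly once on each of them, and nowhere else. Since $R_n$ is an open map, taking closures gives (i). A gap of $\E$ lies in a single interval $(y_{k-1},y_k)$, which gives (ii). Interchanging $\E$ and $\F$ gives (iii).
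\end{proof}

We call $(\E_n,\F_n)$ the $n$-extension of the condenser. Let $v_k$ be the potential of the condenser with plates $[-1,1]$ and $\{x\in\overline\bbR:|x|\ge1/k\}$, normalized like $u$. The function $\operatorname{sn}(\cdot,k)$ maps a rectangle onto the upper half-plane and shows that $v_k=\Lambda(k)$ on the second plate. Put
\[
\Lambda_n=\Lambda(Z_n),\qquad w_n=v_{Z_n}\circ R_n,\qquad \rho_n=\tfrac1{2\pi}\Delta w_n .
\]
Then $w_n=0$ on $\E_n$ and $w_n=\Lambda_n$ on $\F_n$. The measure $\rho_n$ is positive on $\E_n$ and negative on $\F_n$, and $|\rho_n|$ gives mass one to each band. By Theorem~\ref{thm:alt},
\begin{equation}\label{eq:unit}
|\rho_n|((\ba_j,\bb_j))\le1\qquad\text{for every }j.
\end{equation}
We can now prove the condenser version of the Koosis formula used in \cite{CSYZ,ELY}.

\begin{lemma}\label{lem:Koosis}
We have
\begin{gather}
w_n(z)=\frac{\Lambda_n}Lu(z)-\int G(z,x)\,d\rho_n(x),\label{eq:K1}\\
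nL-\Lambda_n=\sum_j\int_{(\ba_j,\bb_j)}\tau\,d|\rho_n|.\label{eq:K2}
\end{gather}
\end{lemma}

\begin{proof}
The density of $\rho_n$ has at worst inverse square root singularities at the ends of the bands. By uniform integrability, its Green potential is therefore continuous and tends to zero at $\partial\Omega$. The difference of the two sides of \eqref{eq:K1} is harmonic in $\Omega$ and vanishes on $\partial\Omega$, so it is zero.

Next, $w_n$ is the logarithmic potential of $\rho_n$ up to an additive constant, and both $\rho_n$ and $\mu_\E-\mu_\F$ have total mass zero. By \eqref{eq:u} and Fubini's theorem,
\[
\int\tau\,d|\rho_n|-nL=\int u\,d\rho_n=\int w_n\,d(\mu_\E-\mu_\F)=-\Lambda_n .
\]
Since $\tau=0$ on $\E\cup\F$, this is \eqref{eq:K2}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:TW}]
By \eqref{eq:unit}, the right-hand side of \eqref{eq:K2} lies in $[0,\PW]$. The last assertion follows from \eqref{eq:Lambda}.
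\end{proof}

\section{Szeg\H o--Widom asymptotics on the real line}\label{sec:real}

In this section $\E,\F\subset\bbR$ are separated and $\Omega$ is a Parreau--Widom domain. The latter means that the sum of the critical values of $G(\cdot,\infty)$ is finite, and it is equivalent to $\PW<\infty$. Indeed, the maximum principle inside circles around $I_\E$ and $I_\F$ shows that $\tau$ and $G(\cdot,\infty)$ are comparable on $I_\E\cup I_\F$.

By \eqref{eq:Gbound} and dominated convergence, $D\to D'=(t_j')$ implies that $c(D)\to c(D')$ and that $U_D\to U_{D'}$ locally uniformly in $\Omega\setminus\{t_j'\}$. Hence the character $\cA(D)$ of $f_D$ is a continuous function of $D\in\cD$.

\subsection{Limit points of $\log|R_n|-nu$}

\begin{proposition}\label{prop:limit}
Every sequence $n\to\infty$ has a subsequence along which, for some $D=(t_j)\in\cD$,
\[
Z_ne^{nL}\to4e^{c(D)},\qquad n\chi\to\cA(D),\qquad \log|R_n|-nu\to U_D-\log2 .
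\]
The last limit is locally uniform in $\Omega\setminus\{t_j\}$.
\end{proposition}

\begin{proof}
Let $[x_n^j,y_n^j]$ be the closure of $(\ba_j,\bb_j)\cap(\E_n\cup\F_n)$, with $x_n^j=y_n^j=\ba_j$ if this set is empty. By a diagonal argument we can assume that $x_n^j\to x^j$ and $y_n^j\to y^j$ for all $j$.

Suppose that $x^j<y^j$, and let $Y\subset(x^j,y^j)$ be a nondegenerate compact interval. For large $n$ it lies in a band, so \eqref{eq:K1} gives
\[
\frac{\Lambda_n}L\int_Y\tau(z)\,dz\le\int\Big(\int_YG(z,x)\,dz\Big)d|\rho_n|(x).
\]
The inner integral on the right is bounded, and by \eqref{eq:Gbound} it is at most $C\tau(x)$ on the other gaps. By \eqref{eq:unit}, the right-hand side is bounded in $n$. This is impossible, since $\Lambda_n\to\infty$ by Theorem~\ref{thm:TW}. Thus $x^j=y^j=:t_j$.

If $t_j\in(\ba_j,\bb_j)$, then $[x_n^j,y_n^j]$ is a complete band for large $n$, so the restriction of $\rho_n$ to the gap tends to $\e_j\delta_{t_j}$. If $t_j$ is an endpoint, the contribution of the gap to \eqref{eq:K1} and \eqref{eq:K2} tends to zero, because $G(z,\cdot)$ and $\tau$ vanish at $t_j$. By \eqref{eq:Gbound}, \eqref{eq:unit} and $\PW<\infty$, we may sum over $j$. We obtain
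\[
nL-\Lambda_n\to c(D),\qquad w_n-nu\to U_D,
\]
the latter locally uniformly in $\Omega\setminus\{t_j\}$. The first assertion now follows from \eqref{eq:Lambda}.

To pass from $w_n$ to $\log|R_n|$, consider
\[
V_k(\zeta)=\log\big|\zeta+\sqrt{\zeta^2-1}\big|-\log\Big|\frac{1+\sqrt{1-k^2\zeta^2}}2\Big|,
\]
where the first term is the Green function of $[-1,1]$ and the second root has nonnegative real part. This function is harmonic off the two plates of $v_k$, and it equals $O(k^2)$ and $\log(4/k)+O(k^2)$ on them. By \eqref{eq:Lambda} and the maximum principle, $v_k-V_k\to0$ uniformly as $k\to0$. Also, $V_k(\zeta)=\log^+|\zeta|-\log^+|k\zeta|+O(1)$.

On compact subsets of $\Omega\setminus\{t_j\}$, both $w_n$ and $\Lambda_n-w_n$ tend to $\infty$. It follows that $R_n\to\infty$ and $Z_nR_n\to0$ there, and hence that $w_n-\log|2R_n|\to0$. This proves the third assertion. It implies convergence of the periods of the harmonic conjugates along each loop which avoids the points $t_j$, so $n\chi\to\cA(D)$.
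\end{proof}

\subsection{The Direct Cauchy Theorem and the Abel map of the condenser}

An analytic function on $\Omega$ is of \emph{Smirnov class} if its lift to the universal cover is the ratio of a bounded function and a bounded outer function. We use DCT in its original form; see \cite{SY,VY}, and \cite{Has} for equivalent conditions. It states that if $H$ is single-valued and of Smirnov class, $H(\infty)=0$, and $H(x\pm i0)$ are Lebesgue integrable on $\E\cup\F$, then
\begin{equation}\label{eq:DCT}
H(z)=\frac1{2\pi i}\int_{\E\cup\F}\frac{H(x+i0)-H(x-i0)}{x-z}\,dx,\qquad z\in\Omega .
\end{equation}
DCT is often stated only for the residue at $\infty$. Applying that statement to $(H(\zeta)-H(z))/(\zeta-z)$ gives \eqref{eq:DCT}.

For $\xi_j\in[\ba_j,\bb_j]$ and $\xi_*\in(\bb,\ba')$, consider the reflectionless function
\begin{equation}\label{eq:m}
m(z)=-\frac1{\sqrt{(z-\ba)(z-\bb')}}\,\frac{z-\xi_*}{\sqrt{(z-\bb)(z-\ba')}}\prod_j\frac{z-\xi_j}{\sqrt{(z-\ba_j)(z-\bb_j)}} .
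\end{equation}
We recall its properties from \cite{SY}. It is analytic in $\Omega$, behaves like $-1/z$ at $\infty$, and maps the upper half-plane to itself. It is real and increasing on each interval of $\bbR\cap\Omega$. Its boundary values are purely imaginary a.e.\ on $\E\cup\F$, and hence integrable there. In a Parreau--Widom domain, $m$ is of Smirnov class \cite[Theorem D]{SY}.

We write $\wind_\Gamma H$ for the winding number of $H$ around $0$ along a positively oriented circle $\Gamma$.

\begin{lemma}\label{lem:wind}
Let $\Gamma$ be the circle with diameter $[x_1,x_2]\subset\bbR$, and let
\[
H(z)=\int\frac{d\nu(x)}{x-z}+H_1(z).
\]
Here $\nu$ is a finite positive measure with compact support in $(x_1,x_2)$, and $H_1$ is analytic on the closed disk and real on its diameter. If $H\ne0$ on $\Gamma$, then $\wind_\Gamma H\ge-1$. If in addition $H(x_1)<0$ or $H(x_2)>0$, then $\wind_\Gamma H\ge0$.
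\end{lemma}

\begin{proof}
The case $\nu=0$ is trivial. Otherwise, by uniform approximation on $\Gamma$, we can assume that $\nu$ consists of finitely many atoms. Then $H$ tends to $+\infty$ on the left of each pole and to $-\infty$ on the right. Hence it has a zero between any two consecutive poles. Under the additional assumption, it has one more zero before the first pole or after the last. Now apply the argument principle.
\end{proof}

\begin{proposition}\label{prop:inj}
If DCT holds in $\Omega$, then $\cA$ is injective on $\cD$.
\end{proposition}

\begin{proof}
Let $\cA(D)=\cA(D')$, where $D=(t_j)$, $D'=(t_j')$ and $c(D)\le c(D')$. Put $\lambda=e^{c(D')-c(D)}\ge1$. The function $g=f_D/f_{D'}$ is single-valued. We normalize it by $g(\infty)>0$. Since $|g|$ is symmetric in $\bbR$, $g$ is then real.

We have $g=\Phi^{(\log\lambda)/L}B_1/B_2$, where $B_1$ and $B_2$ are Blaschke products with at most one zero in each gap. Namely, $B_1$ vanishes at the $t_j$ with $\e_j=1$ and the $t_j'$ with $\e_j=-1$, and $B_2$ vanishes at the remaining points. In the upper half-plane, $-\log|B_i|$ is the Poisson integral of a function which vanishes on $\E\cup\F$. Hence $|g|=1$ a.e.\ on $\E$ and $|g|=\lambda$ a.e.\ on $\F$.

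Fix $x_0\in(\bb,\ba')$. Let $m$ be the function \eqref{eq:m} which vanishes at the zeros of $B_2$ and has $\xi_*>x_0$. Let $\hat m$ be the one which vanishes at the zeros of $B_1$ and has $\xi_*<x_0$. Then $m(x_0)<0<\hat m(x_0)$. The functions $m$, $gm$, $\hat m$ and $\hat m/g$ satisfy the hypotheses of \eqref{eq:DCT}. Therefore
\begin{equation}\label{eq:gm}
m(z)=\int\frac{d\nu(x)}{x-z},\qquad g(z)m(z)=\int\frac{\Re g(x+i0)}{x-z}\,d\nu(x),
\end{equation}
where $d\nu=\pi^{-1}\Im m(x+i0)\,dx$ is a probability measure on $\E\cup\F$. The same holds with $\hat m$ and $1/g$ in place of $m$ and $g$.

Suppose that $\lambda>1$. Choose a real number $y\ne g(x_0)$ with the same sign as $g(x_0)$ and with $1<|y|<\lambda$. Let $\Gamma$ and $\Gamma'$ be the circles with diameters $[x_-,x_0]$ and $[x_0,x_+]$, where $x_-<\ba$ and $x_+>\bb'$ are chosen so that $g\ne y$ on both circles. By \eqref{eq:flux} and \eqref{eq:fD}, $\flux U_D=\flux U_{D'}=0$. Hence
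\begin{equation}\label{eq:windg}
\wind_\Gamma g=\wind_{\Gamma'}g=0 .
\end{equation}
Since $m(x_-)>0>m(x_0)$ and $m$ preserves the upper half-plane, $\wind_\Gamma m=-1$. Similarly, $\wind_{\Gamma'}\hat m=-1$.

By \eqref{eq:gm} and $|y|>1$, Lemma~\ref{lem:wind} applies to $(1-g/y)m$ on $\Gamma$. It gives
\[
\wind_\Gamma(g-y)\ge0,\qquad\text{with strict inequality if }g(x_0)/y>1 .
\]
Since $|y|<\lambda$, the lemma also applies to $(1-y/g)\hat m$ on $\Gamma'$. Together with \eqref{eq:windg}, it gives
\[
\wind_{\Gamma'}(g-y)\ge0,\qquad\text{with strict inequality if }y/g(x_0)>1 .
\]
By the choice of $y$, one of the two inequalities is strict. However, $g$ is analytic on and outside the two circles, including at $\infty$. So the sum of the two winding numbers is minus the number of zeros of $g-y$ there, and it cannot be positive. We conclude that $\lambda=1$.

Letting $z\to\infty$ in \eqref{eq:gm}, we now get $g(\infty)=\int\Re g\,d\nu\le1$. In the same way, $1/g(\infty)\le1$. Thus $\Re g=1$ holds $\nu$-a.e., and \eqref{eq:gm} gives $g\equiv1$. Hence $f_D$ and $f_{D'}$ have the same zeros and poles, that is, $D=D'$.
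\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:real}]
Every element of $\bbG$ is a limit point of $n\chi$, so it lies in $\cA(\cD)$ by Proposition~\ref{prop:limit}. By Proposition~\ref{prop:inj} and compactness, $\cA$ is a homeomorphism onto its image. In particular, $D_n=\cA^{-1}(n\chi)$ exists and is unique.

Along a subsequence as in Proposition~\ref{prop:limit}, we have $\cA(D_n)\to\cA(D)$ and hence $D_n\to D$. Along it, therefore,
\[
Z_ne^{nL-c(D_n)}\to4,\qquad \log|2R_n|-nu-U_{D_n}\to0,
\]
the latter locally uniformly in $\oC\setminus(I_\E\cup I_\F)$. Every sequence has such a subsequence, so these limits hold along the full sequence. The analytic functions $2R_n/(\Phi^nf_{D_n})$ are positive at $\infty$ and their moduli tend to $1$, so they tend to $1$.
\end{proof}

\begin{remark}
Suppose that there are finitely many gaps. If the $j$th gap is a gap of $\E$, let $S_j$ be the part of $\E$ to the left of it, and similarly for gaps of $\F$. Then $D_n=(t_j)$ is the unique solution of the system
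\[
\Big(n-\frac1L\sum_i\tau(t_i)\Big)\e_j\mu(S_j)\equiv\sum_i\e_i\,\omega(t_i,S_j)\pmod 1 .
\]
If $1$ and the numbers $\mu(S_j)$ are rationally independent, then $\bbG=\cA(\cD)$, and the limit points of $Z_ne^{nL}$ fill the interval $[4,4e^{\PW}]$. Both constants in Theorem~\ref{thm:TW} are then sharp.
\end{remark}

\section{Szeg\H o--Widom asymptotics for regions and arcs}\label{sec:plane}

In this section $(\E,\F)$ is a smooth condenser. Let $\psi_j$ map $\{|w|>1\}$ conformally onto $\oC\setminus K_j$, with $\psi_j(\infty)=\infty$. If $K_j$ is a region, then by the Kellogg--Warschawski theorem \cite[Theorems 3.5 and 3.6]{Pom}, $\psi_j'$ extends to the unit circle as a H\"older continuous function without zeros.

If $K_j$ is an arc, we open it as in \cite{Wid}. In an affine coordinate its endpoints are $\pm1$. Its preimage under $J(s)=(s+s^{-1})/2$ is a Jordan curve which bounds a closed region $K_j^*$, and $s\mapsto1/s$ interchanges the two sides of this curve. The curve is of class $C^{1+}$. Indeed, let $1+\gamma(t)$, $t\ge0$, be the arc length parametrization near the endpoint $1$. In the local coordinate $\sqrt{z-1}$, the curve is $t\mapsto t(\gamma(t^2)/t^2)^{1/2}$, whose derivative $\gamma'(t^2)(\gamma(t^2)/t^2)^{-1/2}$ is H\"older continuous and nonzero. Thus $\psi_j=J\circ\psi_j^*$, where $\psi_j^*$ is the conformal map for $K_j^*$. The two sides of the arc are interchanged by a $C^1$ involution $\iota_j$ of the unit circle.

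In both cases $u\circ\psi_j$ extends harmonically across the unit circle by reflection, and its normal derivative there does not vanish. We write $\oint$ for integrals over $\partial\Omega$ in which the two sides of each arc are distinguished, and we put $d\hat\mu=\frac1{2\pi}|\partial_{\mathbf n}u|\,ds$. In the coordinates $\psi_j$, this measure has a positive continuous density. Define $p=p_\pm$ on the sides of the arcs and $p=1$ on the curves. Then $p$ is positive and continuous in these coordinates, $d\hat\mu=p\,d\mu$, and $\cH=-\oint\log p\,d\hat\mu$.

\subsection{The limiting extremal problem}

Recall that any $N$ real numbers with sum zero are the periods around $K_1,\dots,K_N$ of the conjugate of a linear combination $\eta$ of the functions $\omega(\cdot,K_j)$. We can take $\eta$ to depend linearly on these numbers.

For $\alpha\in\bbG$, the values of $\alpha$ on the loops around the components of $\E$ add up to $0$ in $\bbR/\bbZ$, and the same holds for $\F$. We can choose real representatives for which both sums vanish in $\bbR$, and we can choose them small if $\alpha$ is close to $0$. This gives functions
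\begin{equation}\label{eq:eta}
\Theta_\alpha=e^{\eta_\alpha+i\tilde\eta_\alpha}\in\cM(\alpha),\qquad \ind\Theta_\alpha=0,\qquad \lim_{\alpha\to0}\sup_\Omega|\eta_\alpha|=0,
\end{equation}
where $\eta_\alpha$ is constant on each $K_j$. In particular, $W(\alpha)<\infty$.

We call $f\in\cM(\alpha)$ \emph{regular} if it has finitely many zeros and poles, and the branches of each $f\circ\psi_j$ extend to the unit circle as H\"older continuous functions which do not vanish there.

\begin{lemma}\label{lem:reg}
The value $W(\alpha)$ does not change if the infimum is taken over regular functions only.
\end{lemma}

\begin{proof}
Let $f\in\cM(\alpha)$ and $K_j\subset\E$. For some real $\theta$, the function $w^{-\theta}f(\psi_j(w))$ is single-valued, analytic and bounded in an annulus $1<|w|\le r$. We choose $r$ close to $1$ and such that there are no zeros on $|w|=r$. Divide this function by the Blaschke product of its zeros and by a suitable power of $w$, and split the logarithm of the quotient into its two Laurent parts. This yields
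\[
f\circ\psi_j=w^\theta g\,I\,O,
\]
where $g$ is analytic and zero-free in $0<|w|<r$, $O$ is a bounded outer function in $\{|w|>1\}\cup\{\infty\}$, and $I$ is an inner function there with no zeros in $|w|\ge r$.

On the unit circle, let $\ell=\log|f\circ\psi_j|\in L^1$, and choose smooth functions $\ell_k\to\ell$ in $L^1$. With $A=[f]_{K_j}$, put
\[
\ell_k^*=\min\{\ell_k,\log A\}\qquad\text{or}\qquad
\ell_k^*=\ell_k-\log^+\frac{e^{\ell_k}+e^{\ell_k\circ\iota_j}}A,
\]
according as $K_j$ is a region or an arc. These functions are Lipschitz, and they satisfy $e^{\ell_k^*}\le A$ or $e^{\ell_k^*}+e^{\ell_k^*\circ\iota_j}\le A$, respectively. They converge to $\ell$ in $L^1$, because $\ell$ satisfies the same constraint and the map $(x,y)\mapsto\log^+((e^x+e^y)/A)$ is Lipschitz.

Let $O_k$ be the outer function with boundary modulus $e^{\ell_k^*}/|g|$ and with the same argument at $\infty$ as $O$. By Privalov's theorem, it is H\"older continuous up to the circle. Choose $r_k\downarrow1$ so that $I$ has no zeros on $|w|=r_k$, and define
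\[
f_k(z)=f(z)\,\frac{I(r_kw)O_k(w)}{I(w)O(w)},\qquad z=\psi_j(w).
\]
The last factor is single-valued and tends to $1$ uniformly on $|w|\ge r$, and $f_k\circ\psi_j$ has no poles in $1<|w|\le r$. Hence for large $k$, $f_k$ has the same character and index as $f$. It is regular at $K_j$ and satisfies $[f_k]_{K_j}\le A$. Near the other components it differs from $f$ by an analytic factor tending to $1$.

We repeat this for each component in turn, working with $1/f$ at the components of $\F$.
\end{proof}

Let $f$ have finitely many zeros $a_k$ and poles $b_k$, and let $\log|f|$ be continuous up to the boundary in the coordinates $\psi_j$. Put $c(f)=\sum u(a_k)+\sum(L-u(b_k))$. Then
\begin{equation}\label{eq:Jensen}
\oint_\E\log|f|\,d\hat\mu-\oint_\F\log|f|\,d\hat\mu=c(f)-L\ind f .
\end{equation}
To see this, write $\log|f|=h-\sum G(\cdot,a_k)+\sum G(\cdot,b_k)$ with $h$ harmonic. By Green's formula, the left-hand side equals $-L\flux h$. By \eqref{eq:flux}, $\ind f=\flux h+c(f)/L$.

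Let $f_*$ be the function without zeros and poles whose boundary modulus is $p$ on $\E$ and $e^{-\cH}/p$ on $\F$, and let $\alpha_*$ be its character. Then $[f_*]_\E=1$ and $[1/f_*]_\F=e^{\cH}$, and \eqref{eq:Jensen} gives $\ind f_*=0$.

\begin{lemma}\label{lem:min}
For $\alpha\in\bbG$ we have $W(\alpha)\ge e^{\cH}$, with equality if and only if $\alpha=\alpha_*$.
\end{lemma}

\begin{proof}
Let $f\in\cM(\alpha)$ be regular with $[f]_\E=1$, and write $[1/f]_\F=e^{\cH+\e}$. Define $y=|f/f_*|$ on the boundary of $\E$ and $y=e^{-\e}|f_*/f|$ on the boundary of $\F$. Since $d\hat\mu=p\,d\mu$, we have $\oint(y-1)\,d\hat\mu\le0$. By \eqref{eq:Jensen}, $\oint\log y\,d\hat\mu\ge c(f)-\e$. Therefore
\[
\e\ge c(f)+\oint(y-1-\log y)\,d\hat\mu\ge0 .
\]
By Lemma~\ref{lem:reg}, this proves the inequality.

If $\alpha=\alpha_*$, then $f_*$ gives equality. Conversely, if equality holds, there is a sequence of regular functions $f\in\cM(\alpha)$ with $\e\to0$. Along it, $c(f)\to0$ and $\log y\to0$ in $L^1(\hat\mu)$. By \eqref{eq:Gbound} and the Poisson--Jensen formula, $\log|f/f_*|\to0$ locally uniformly in $\Omega$. Hence $\alpha=\alpha_*$.
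\end{proof}

\subsection{The upper bound}

The following lemma is a version of the estimates for Cauchy integrals in \cite[Sections 8 and 11]{Wid}.

\begin{lemma}\label{lem:Cauchy}
Let $K=K_j$, $\psi=\psi_j$ and $r>1$. Let $g$ be analytic in $1<|w|<r$ and H\"older continuous on the closure. Let $e_n$ be analytic on $1/r\le|w|\le r$, with $|e_n|\to1$ uniformly on $|w|=1$ and $e_n\to0$ uniformly on $|w|=1/r$. Put $H_n=(ge_n)\circ\psi^{-1}$.

Then there are functions $C_n$, analytic in $\oC\setminus K$ and tending to $0$ locally uniformly there, such that $H_n-C_n$ extends analytically to a neighborhood of $K$ and
\[
\|H_n-C_n\|_K\le[g\circ\psi^{-1}]_K+o(1).
\]
\end{lemma}

\begin{proof}
Moving the contour to $|w|=1/r$ shows that each Fourier coefficient of $e_n$ on the unit circle tends to zero. Thus $e_n\to0$ weak-$*$ in $L^\infty$, and the convergence is uniform on compact subsets of $L^1$.

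Let $K$ be a region, and define
\[
C_n(z)=\frac1{2\pi i}\int_{\partial K}\frac{H_n(\zeta)}{z-\zeta}\,d\zeta,\qquad z\notin K.
\]
By Cauchy's formula, $P_n=H_n-C_n$ extends analytically over $K$. For $1<|w|\le r$,
\[
-2\pi i\,C_n(\psi(w))=\int_{|t|=1}\Big(\frac{g(t)\psi'(t)}{\psi(t)-\psi(w)}-\frac{g(w)}{t-w}\Big)e_n(t)\,dt+g(w)\int_{|t|=1/r}\frac{e_n(t)}{t-w}\,dt .
\]
The second term tends to zero uniformly. The kernel in the first term is continuous for $t\ne w$ and is $O(|t-w|^{\beta-1})$ for some $\beta>0$. As $w$ ranges over $1\le|w|\le r$, these kernels therefore form a compact subset of $L^1$. Hence $C_n\to0$ uniformly in $\oC\setminus K$, and the maximum principle gives the bound for $\|P_n\|_K$. In the interior of $K$, the function $P_n$ is the Cauchy integral of $H_n$, so it tends to zero locally uniformly there.

Let $K$ be an arc. The first part, applied to $K^*$, gives $H_n\circ J=P_n^*+C_n^*$ outside $K^*$. For $s\notin K^*$, put
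\[
C_n(J(s))=C_n^*(s)-P_n^*(1/s).
\]
Then $C_n\to0$ locally uniformly in $\oC\setminus K$, and $(H_n-C_n)(J(s))=P_n^*(s)+P_n^*(1/s)$. The last expression is analytic near $\partial K^*$ and invariant under $s\mapsto1/s$, so it defines an analytic function near $K$. Since $C_n^*\to0$ uniformly, this function equals $H_{n,+}+H_{n,-}+o(1)$ on $K$.
\end{proof}

\begin{proposition}\label{prop:upper}
If $n\to\infty$ along a sequence with $n\chi\to\alpha$, then $\limsup Z_ne^{nL}\le W(\alpha)$.
\end{proposition}

\begin{proof}
Let $f\in\cM(\alpha)$ be regular. With $\Theta$ as in \eqref{eq:eta}, the function
\[
h_n=f\,\Theta_{n\chi-\alpha}\,\Phi^n
\]
is single-valued and meromorphic in $\Omega$. We remove its singularities first at $\E$ and then at $\F$.

At a component $K_j\subset\E$, write $h_n\circ\psi_j=ge_n$, where $g=w^{-\theta}f\circ\psi_j$ is single-valued. Then
\[
\log|e_n|=\theta\log|w|+(nu+\eta_{n\chi-\alpha})\circ\psi_j .
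\]
By reflection, $e_n$ satisfies the hypotheses of Lemma~\ref{lem:Cauchy}. Let $C_n$ be the sum of the resulting corrections over the components of $\E$, and put $Q_n=h_n-C_n$. Then $Q_n$ is meromorphic in $\oC\setminus\F$, has the same poles as $f$, and satisfies
\[
\|Q_n\|_\E\le[f]_\E+o(1).
\]

Choose a separating set $U$ which contains $\{u\le2L/3\}$ and all zeros and poles of $f$. On $\Omega\setminus U$ we have $1/h_n=O(e^{-2nL/3})$, so $Q_n/h_n\to1$ uniformly there. For large $n$, all zeros of $Q_n$ thus lie in $U$. By the argument principle, their number is
\begin{equation}\label{eq:count}
\frac1{2\pi}\int_{\partial U}d\arg h_n+\#\{\text{poles of }f\}=n+\ind f\le n .
\end{equation}

On $\Omega\setminus U$ we also have
\[
\frac{e^{nL}}{Q_n}=\frac{e^{nL}}{h_n}+T_n,\qquad T_n=\frac{e^{nL}C_n}{h_nQ_n}=O(e^{-nL/3}).
\]
At each component $K_j\subset\F$, Lemma~\ref{lem:Cauchy} applies to $e^{nL}/h_n$. Moreover, a Cauchy integral over a fixed contour around $K_j$ splits $T_n$ into a function analytic near $K_j$ and a function analytic in $\oC\setminus K_j$, both tending to zero. We obtain functions $\hat C_n$, analytic in $\oC\setminus\F$ and tending to zero locally uniformly there, such that
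\[
S_n=\frac{e^{nL}}{Q_n}-\hat C_n
\]
extends analytically over $\F$ and $\|S_n\|_\F\le[1/f]_\F+o(1)$.

The function $S_n$ is rational. Its poles are the zeros of $Q_n$, so $\deg S_n\le n$ by \eqref{eq:count}. On $\E$ we have $|S_n|\ge e^{nL}/\|Q_n\|_\E-o(1)$. Using $1/S_n$ in Problem~\ref{prob:Z} gives $Z_ne^{nL}\le[f]_\E[1/f]_\F+o(1)$. The claim follows from Lemma~\ref{lem:reg}.
\end{proof}

\subsection{The lower bound}

On arcs we need a local substitute for alternation. It is modeled on Visser's inequality \cite{Vis}, which bounds the sum of the moduli of the two extreme coefficients of a polynomial by its norm on the unit circle. We will use the standard fact that bounded pointwise convergence of analytic functions in a rectifiable Jordan domain implies weak-$*$ convergence of their boundary values.

\begin{lemma}\label{lem:Visser}
Let $K\subset\E$ be an arc, and let $V$ be a small disk centered at an interior point of $K$, which $K$ cuts into two parts $V_\pm$. Let $\Phi_\pm$ be branches of $\Phi$ in $V_\pm$. Along a sequence $n\to\infty$, let $P_n$ be analytic in $V$, with $|P_n|\le1$ on $K\cap V$ and $|P_n|\le Ce^{nu}$ in $V$. If $f_{n,\pm}=P_n\Phi_\pm^{-n}\to f_\pm$ in $V_\pm$, then $|f_+|+|f_-|\le1$ a.e.\ on $K\cap V$.
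\end{lemma}

\begin{proof}
We begin with entire functions. Let $\varphi$ be entire, with $|\varphi|\le1$ on $\bbR$ and $|\varphi(\zeta)|\le Ce^{\sigma_\pm|\Im\zeta|}$ for $\pm\Im\zeta>0$. We claim that, as $T\to\infty$,
\begin{equation}\label{eq:entire}
\Big|\frac1T\int_0^T\varphi(y)\big(\lambda_+e^{i\sigma_+y}+\lambda_-e^{-i\sigma_-y}\big)\,dy\Big|\le1+o(1),
\end{equation}
uniformly in $\varphi$, in unimodular $\lambda_\pm$, and in $\sigma_\pm$ from a compact subset of $(0,\infty)$.

After multiplying $\varphi$ by $e^{i(\sigma_+-\sigma_-)\zeta/2}$ and rescaling, we can assume that $\sigma_\pm=1$. Let $k=\lfloor T/\pi\rfloor$ and $S(\zeta)=\frac1k\sum_{l=0}^{k-1}(-1)^l\varphi(\zeta+l\pi)$. Up to $O(1/k)$, the mean in \eqref{eq:entire} equals
\[
\frac1\pi\int_0^\pi S(y)(\lambda_+e^{iy}+\lambda_-e^{-iy})\,dy .
\]
The functions $S$ obey the same bounds as $\varphi$, so they form a normal family. Any limit as $k\to\infty$ satisfies $S(\zeta+\pi)=-S(\zeta)$. By the growth bound, such a limit has the form $Ae^{-i\zeta}+Be^{i\zeta}$, and the bound on $\bbR$ gives $|A|+|B|\le1$. For this function the last integral is $A\lambda_++B\lambda_-$, which proves \eqref{eq:entire}.

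Now parametrize $K$ by arc length as $z(x)$, with $V_+$ on the left. The functions $\log\Phi_\pm$ are $C^1$ up to the arc, and $\frac d{dx}\log\Phi_\pm(z(x))=\mp i\sigma_\pm(z(x))$. Fix a compact interval $Y$ with $z(Y)\subset V$, a unimodular $\lambda$, and $\e>0$. Choose $T$ so that the left-hand side of \eqref{eq:entire} is at most $1+\e$ for all values taken by $\sigma_\pm$ on $z(Y)$. We claim that for large $n$ and all $x\in Y$,
\begin{equation}\label{eq:meso}
\Big|\frac nT\int_x^{x+T/n}(f_{n,+}+\lambda f_{n,-})(z(y))\,dy\Big|\le1+2\e .
\end{equation}
Otherwise, \eqref{eq:meso} fails along a subsequence at points $x_n\to x$. The functions $P_n(z(x_n)+z'(x_n)\zeta/n)$ are locally bounded in $\zeta$. Along a further subsequence they converge to an entire function $\varphi$ as above, with $\sigma_\pm=\sigma_\pm(z(x))$, and the unimodular numbers $\Phi_\pm(z(x_n))^{-n}$ converge too. The mean in \eqref{eq:meso} then converges to a mean of the form \eqref{eq:entire}, a contradiction.

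Summing \eqref{eq:meso} over adjacent intervals and passing to the weak-$*$ limit, we find that
\[
\Big|\int_Y(f_++\lambda f_-)(z(y))\,dy\Big|\le|Y|
\]
for every such $Y$. By Lebesgue's differentiation theorem, $|f_++\lambda f_-|\le1$ a.e. It remains to let $\lambda$ run over a countable dense subset of the unit circle.
\end{proof}

\begin{proposition}\label{prop:lower}
Let $n\to\infty$ along a sequence with $n\chi\to\alpha$ and $Z_ne^{nL}\to A<\infty$. Then a subsequence of $f_n=R_n\Phi^{-n}$ converges, in the sense of Theorem~\ref{thm:plane}, to a function $f\in\cM(\alpha)$ with $[f]_\E\le1$ and $[1/f]_\F\le A$.
\end{proposition}

\begin{proof}
We use the notation of Lemma~\ref{lem:defect}. The numbers $s_n\ge0$ are bounded. Call a pole $b_k$ exceptional if $u(b_k)<3L/4$, and call a zero $a_k$ exceptional if $u(a_k)>L/4$. By \eqref{eq:defect}, there are at most $4s_n/L$ exceptional points. We pass to a subsequence along which the numbers of exceptional zeros and poles are constant and these points converge. Let $X\subset\oC$ be the finite set of their limits.

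By the maximum principle, $G(z,\zeta)\le C(L-u(\zeta))$ whenever $u(z)\le2L/3$ and $u(\zeta)\ge3L/4$. Taking normal derivatives gives $\omega(z,\cdot)\le C\mu_\F$ on $\F$ for these $z$. We insert both bounds in \eqref{eq:PJ} and use \eqref{eq:defect}. We then repeat the argument with $\E$ and $\F$ interchanged. For $z\in\Omega$, this yields
\begin{equation}\label{eq:apriori}
\begin{aligned}
\log|f_n(z)|&\le C+{\sum}'G(z,b_k)&&\text{if }u(z)\le2L/3,\\
-\log|f_n(z)|&\le C+{\sum}'G(z,a_k)&&\text{if }u(z)\ge L/3,
\end{aligned}
\end{equation}
where the sums are over the exceptional points.

By \eqref{eq:apriori}, the functions $f_n$ form a normal family on the universal cover of $\Omega\setminus X$. We pass to a subsequence with limit $f$. Both bounds apply on $\{L/3<u<2L/3\}\setminus X$, so $f$ is not identically $0$ or $\infty$. The bounds persist for $f$, with the exceptional points replaced by their limits, and a limit outside $\Omega$ contributes zero. Consequently, $f$ is bounded near $\E$ and $1/f$ is bounded near $\F$. Also, $f$ has trivial monodromy around each point of $X\cap\Omega$ and extends meromorphically to it. The character of $f$ is $\lim n\chi=\alpha$.

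To estimate the index, let $U=\{u<t\}$, where $t\in(L/3,2L/3)$ is a regular value of $u$ and $\partial U\cap X=\emptyset$. The integrals of $d\arg f_n$ over $\partial U$ converge to that of $d\arg f$. By the limiting form of \eqref{eq:apriori}, for large $n$ the function $f$ has no more poles in $U$, and no more zeros outside $U$, than $f_n$. Therefore
\[
\ind f\le\liminf\ind f_n=\liminf(\deg R_n-n)\le0,
\]
and $f\in\cM(\alpha)$.

Near a point of $\partial\E\setminus X$, the functions $R_n$ are analytic for large $n$, and $|R_n|\le Ce^{nu}$ by \eqref{eq:apriori}. On the curves, weak-$*$ convergence gives $|f|\le1$ a.e. On the arcs, Lemma~\ref{lem:Visser} gives $|f_+|+|f_-|\le1$ a.e. Hence $[f]_\E\le1$.

Finally, we apply the same argument to the condenser $(\F,\E)$, with potential $L-u$, and to the functions $1/(Z_nR_n)$. Since $|Z_nR_n|^{-1}e^{-n(L-u)}=e^{-s_n}/|f_n|$, we obtain $[1/f]_\F\le A$.
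\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:plane}]
Let $\alpha\in\bbG$, and let $n\to\infty$ along any sequence with $n\chi\to\alpha$. By Proposition~\ref{prop:upper}, every limit point $A$ of $Z_ne^{nL}$ along this sequence is at most $W(\alpha)$. By Proposition~\ref{prop:lower}, $A\ge[f]_\E[1/f]_\F\ge W(\alpha)$ for some limit $f$ of $R_n\Phi^{-n}$. Thus $f$ is a minimizer, and
\begin{equation}\label{eq:seq}
n\to\infty,\quad n\chi\to\alpha\qquad\Longrightarrow\qquad Z_ne^{nL}\to W(\alpha).
\end{equation}

Now let $\alpha_k\to\alpha$ in $\bbG$. By \eqref{eq:seq}, there are $n_k\ge k$ such that $n_k\chi$ is within $1/k$ of $\alpha_k$ and $Z_{n_k}e^{n_kL}$ is within $1/k$ of $W(\alpha_k)$. Then $n_k\chi\to\alpha$, and a second application of \eqref{eq:seq} gives $W(\alpha_k)\to W(\alpha)$. So $W$ is continuous, and $W\ge1$ by Lemma~\ref{lem:min}. Since $\bbG$ is compact, \eqref{eq:seq} now implies that $Z_ne^{nL}/W(n\chi)\to1$.
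\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:limit}]
The inequality in (i) follows from Theorem~\ref{thm:plane} and Lemma~\ref{lem:min}. If $\E$ and $\F$ are connected, then $\pi_1(\Omega)$ is generated by a level curve of $u$. Since $\flux u=1$ and $\ind f_*=0$, we get $\chi=\alpha_*=0$. Hence the limit is $W(0)=e^{\cH}$.

In (ii) we have $p\equiv1$ or, by symmetry, $p\equiv1/2$. Thus $e^{\cH}$ is $1$ or $4$, the function $f_*$ is constant, and $\alpha_*=0$. By Lemma~\ref{lem:min}, the continuous function $W$ attains its minimum $e^{\cH}$ on $\bbG$ only at $0$. This gives the value of the lower limit. It also shows that $Z_ne^{nL}\to e^{\cH}$ along a subsequence exactly when $n\chi\to0$ along it, that is, when $n\mu(K_j)\to0$ modulo $1$ for all $j$. The full sequence converges exactly when $\chi=0$. Since $\mu(K_j)>0$ for every $j$, this happens if and only if each plate has a single component.
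\end{proof}

\end{document}
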